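\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\Gamma\backslash G}

\title{A Short Proof of Eberlein's Rigidity Theorem\\ in the Singular Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis, Okun and Zheng showed that a closed, irreducible, locally reducible,
locally symmetric space of noncompact type is rigid among topological manifolds
with nonpositively curved geodesic metrics. We give a short proof. It uses basic
CAT(0) geometry, the density of the lattice in the factors, and the geodesic
symmetries of the model. No earlier rigidity theorem is assumed. The proof
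extends to proper, geodesically complete spaces.
\end{abstract}

\section*{Introduction}

Let $V^*=X^*/\Gamma$ be a closed locally symmetric manifold of noncompact type
which is irreducible, although its universal cover $X^*$ is a nontrivial
product. Let $V=X/\Gamma$ be a second closed manifold with the same fundamental
group. If $V$ is also locally symmetric of noncompact type, then by Mostow's
Theorem \cite{M} it becomes isometric to $V^*$ once the factors of $X^*$ are
suitably rescaled. Eberlein \cite{E1} reached the same conclusion for every
Riemannian $V$ of nonpositive curvature; see also \cite{BGS}. Davis, Okun and
Zheng \cite[Theorem B]{DOZ} then removed the smoothness assumption: $V$ may be
any closed topological manifold with a geodesic metric which is nonpositively
curved in Aleksandrov's sense. It follows that no such metric on $V^*$ is
piecewise Euclidean. Our purpose is to give a short proof of their theorem.

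We begin with some comments on the known proofs. The one in \cite{DOZ} uses the
Quasi-flat Theorem to carry maximal flats from $X^*$ to $X$, and splits $X$ by
adapting Eberlein's analysis of singular geodesics. The Montgomery--Zippin
Theorem and the duality condition then produce a transitive semisimple group of
isometries. The invariant metric is shown to be Riemannian with the help of the
classification of simple Lie algebras, and Mostow's Theorem is applied at the
end. Leeb \cite{Le} treats geodesically complete spaces through the Tits
boundary, provided that no factor of $X^*$ has rank one. A third approach is due
to Caprace and Monod \cite{CM1,CM2}, whose version of Mostow rigidity for
reducible CAT(0) spaces combines their structure theory of isometry groups with
Monod's superrigidity theorem \cite{Mo}. Monod derived that theorem from a
splitting theorem for spaces of $L^2$ maps; Gelander, Karlsson and Margulis
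\cite{GKM} derived it from the existence of generalized harmonic maps.

The argument below has two steps. Write the identity component of the isometry
group of $X^*$ as $G=A\times B$. In the first step we find an equivariant map
$f\colon X^*\to X$ for which $d(f(x),f(y))$ is a $G$--invariant function of
$(x,y)$. It is taken from a minimal $B$--invariant convex set of equivariant
maps, and the invariance comes from two applications of Lemma~\ref{constant}.
Since $f$ covers a homotopy equivalence of closed manifolds, it is onto. In the
second step we observe that a $G$--invariant distance is automatically preserved
by the geodesic symmetries of $X^*$. A symmetry has only one fixed point, so $f$
must preserve midpoints, and the theorem follows quickly. We need no
quasi-flats, no Tits geometry, no information about the isometry group of $X$,
and no rigidity or superrigidity theorem.

The first step owes its method to \cite{Mo} and \cite{GKM}. From \cite{Mo} we
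take the use of minimal convex sets in the induced space, the use of ergodicity
to make evaluation isometric, and the combination of the Sandwich Lemma with
Clifford translations. From \cite{GKM} we take the passage from parallelograms
to constant distances and to continuity; the integral estimate in
Lemma~\ref{bounded} is also close to one of theirs. The saving is that a single
minimal set for a single factor is enough, so that we neither split the induced
space nor construct harmonic maps, and the action need not be ``reduced''. We
give this step in full. The second step, Theorem~A, is essentially Lemma~18 of
\cite{DOZ} with a different proof. Invariant length metrics have been studied by
Berestovskii \cite{Be} and Planche \cite{P}, and point symmetries play a role,
at infinity, in \cite{BGS} and \cite{Le}. We do not know a reference for the
arguments of Lemma~\ref{symmetry} and Section~2.4.

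\section{Hadamard spaces and symmetric spaces}

\subsection{Hadamard spaces}

By a \emph{Hadamard space} we mean a complete CAT(0) space. It is \emph{proper}
if its closed balls are compact, which is the case whenever it is locally
compact. We shall use the following standard properties of a Hadamard space $X$.

\begin{itemize}
\item[(H1)] \cite[II.1, II.2]{BH} The metric is convex. Two points $p,q$ have a
unique midpoint $m$, which depends continuously on them, and for all $r\in X$,
\begin{equation}\label{CN}
2d(r,m)^2+2d(p,m)^2\le d(r,p)^2+d(r,q)^2 .
\end{equation}

\item[(H2)] \cite[II.2.4, II.2.5]{BH} The distance to a nonempty closed convex
set is a convex function, and the nearest point projection onto the set is
$1$--Lipschitz.

\item[(H3)] \cite[Theorem 14]{Mo} A chain of nonempty, bounded, closed convex
sets has nonempty intersection.

\item[(H4)] (Busemann's Parallelogram Lemma; see \cite[Lemma 2.1]{GKM}.) Let $m$
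and $m'$ be the midpoints of $[p,q]$ and $[p',q']$. If
$d(p,p')=d(m,m')=d(q,q')$, then $d(p,q)=d(p',q')$.

\item[(H5)] (Sandwich Lemma, \cite[II.2.12]{BH}.) Let $Z,Z'$ be nonempty closed
convex sets such that the distance to each is constant on the other. Then the
projection $P\colon Z'\to Z$ is a surjective isometry, and
$d(p,q)^2=d(Z,Z')^2+d(Pp,q)^2$ for $p\in Z'$, $q\in Z$.

\item[(H6)] \cite[II.6.15]{BH} A \emph{Clifford translation} is an isometry with
constant displacement. If $X$ is proper, there is a splitting $X=\R^s\times X'$
such that every isometry is a product of isometries of the factors, and the
Clifford translations are the translations of the first factor.

\item[(H7)] (See \cite[\S2.6]{GKM}.) If $X$ is separable and $\Omega$ is a
probability space, then the square integrable maps $\Omega\to X$, modulo null
sets, form a Hadamard space $L^2(\Omega,X)$ under the metric
$D(u,v)^2=\int_\Omega d(u,v)^2$. Its midpoints are taken pointwise.
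\end{itemize}

\subsection{Invariant metrics on symmetric spaces}

Let $(X^*,d^*)$ be a symmetric space with no compact or Euclidean factors, and
let $X_1^*,\dots,X_k^*$ be its irreducible factors. The facts we need about it
are in \cite[Chapter 2]{E2} or \cite{H}. Its Ricci curvature is negative. The
identity component $G=I_0(X^*)$ has finite index in the isometry group and is
the product of the groups $I_0(X_i^*)$, which are noncompact, simple and
centerless. The stabilizer in $G$ of a base point $o$ is a product
$K=K_1\times\dots\times K_k$, and $T_oX^*=T_1\oplus\dots\oplus T_k$, where $K_i$
acts irreducibly and nontrivially on $T_i$ and trivially on the other summands.

The geodesic symmetry $s_p$ at $p\in X^*$ fixes no point other than $p$. It need
not lie in $G$. However, $s_qs_p$ always does, since it depends continuously on
$q$ and is the identity for $q=p$.

A \emph{renormalization} of $d^*$ is a metric obtained by multiplying the metric
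of each $X_i^*$ by a positive constant. It is $G$--invariant and has the same
constant speed geodesics as $d^*$.

Given a continuous map $f$ from $X^*$ to a Hadamard space $(X,d)$, put
\[ \rho(x,y)=d(f(x),f(y)). \]
Call $f$ \emph{homogeneous} if $\rho(gx,gy)=\rho(x,y)$ for all $g\in G$ and
$x,y\in X^*$.

\begin{Lemma}\label{symmetry}
Let $f$ be homogeneous and injective. If $f(y)$ is the midpoint of $f(x)$ and
$f(z)$, then $y$ is the midpoint of $x$ and $z$.
\end{Lemma}

\begin{proof}
First, every symmetry $s_p$ preserves $\rho$. Indeed, let $q$ be the midpoint of
two points $w,w'\in X^*$. Since $s_qs_p\in G$,
\[ \rho(s_pw,s_pw')=\rho(s_qw,s_qw')=\rho(w',w). \]
Now let $m$ be the midpoint of $x$ and $z$. The symmetry $s_m$ interchanges $x$
and $z$ and preserves $\rho$, so $f(s_my)$ is also a midpoint of $f(x)$ and
$f(z)$. Hence $s_my=y$, that is, $y=m$.
\end{proof}

\begin{TA}
If $f$ is homogeneous and injective and its image is convex, then $\rho$ is a
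renormalization of $d^*$.
\end{TA}

\begin{proof}
The midpoint of $f(x)$ and $f(z)$ lies in the image, so $f$ preserves midpoints
by Lemma~\ref{symmetry}. Being continuous, it takes constant speed geodesics to
constant speed geodesics. For $v\in T_oX^*$ put $N(v)=\rho(o,\exp v)$. Then $N$
is continuous, $K$--invariant and positive away from $0$, and $N(tv)=|t|N(v)$.

Fix $v,w\in T_oX^*$, and let $\tau_t\in G$ be the one-parameter group of
transvections with $\tau_to=\exp tv$. The smooth curve $\tau_{-t}(\exp tw)$
leaves $o$ with velocity $w-v$. Therefore
\[ \lim_{t\to0^+}\frac{\rho(\exp tv,\exp tw)}{t}
 =\lim_{t\to0^+}\frac{\rho(o,\tau_{-t}(\exp tw))}{t}=N(w-v). \]
Apply \eqref{CN} with $p=f(\exp tv)$, $q=f(\exp(-tv))$, $m=f(o)$ and
$r=f(\exp tw)$. Dividing by $t^2$ and letting $t\to0^+$ gives
\[ 2N(w)^2+2N(v)^2\le N(w-v)^2+N(w+v)^2 . \]
Substituting $(w+v,w-v)$ for $(w,v)$ gives the opposite inequality. A continuous
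function satisfying the parallelogram law is a quadratic form (Jordan--von
Neumann), so $N^2$ is a positive definite, $K$--invariant quadratic form. The
$T_i$ are irreducible and pairwise inequivalent under $K$. By Schur's Lemma,
$N(v_1+\dots+v_k)^2=\sum\lambda_i^2|v_i|^2$ for some $\lambda_i>0$. Thus $\rho$
agrees with a renormalization of $d^*$ on all pairs $(o,x)$, and hence, by
$G$--invariance, on all pairs.
\end{proof}

\section{The Rigidity Theorem}

The following hypotheses remain in force for the rest of the paper.

\emph{The symmetric space $(X^*,d^*)$ is reducible and has no compact or
Euclidean factors, and $\Gamma$ is a torsion-free, irreducible, uniform lattice
in its isometry group. The group $\Gamma$ also acts by isometries, properly
discontinuously and cocompactly, on a Hadamard space $(X,d)$.}

\begin{TB}
If $V=X/\Gamma$ is a topological manifold, then there are a renormalization
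$d^{**}$ of $d^*$ and a $\Gamma$--equivariant isometry from $(X^*,d^{**})$ onto
$(X,d)$.
\end{TB}

Here $X$ covers $V$, so it is locally compact and hence proper. In Sections 2.1
and 2.2 we use only that $X$ is proper. In those two sections we also assume
that $\Gamma\subseteq G$; this assumption is removed in Section 2.3.

\subsection{A minimal set of equivariant maps}

Write $G=A\times B$, with $A=I_0(X_1^*)$ and
$B=I_0(X_2^*\times\dots\times X_k^*)$. Since $\Gamma$ is irreducible, its
projections to $A$ and to $B$ are dense \cite[Corollary 5.21]{R}. Choose a
relatively compact Borel fundamental domain $\Omega$ for the left action of
$\Gamma$ on $G$, and normalize Haar measure so that $\Omega$ has measure one.
This gives a right invariant probability measure on $\GG$.

Density has two consequences. First, \emph{$\Gamma$ has trivial center}, since a
central element would commute with $A$ and with $B$. Second, \emph{$A$ and $B$
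are ergodic on $\GG$}, that is, an element of $L^2(\GG)$ fixed by either of them
is constant. Indeed, a function fixed by $B$ lifts to a locally integrable
function on $G/B=A$ which is invariant under a dense subgroup, hence under $A$;
the other case is symmetric.

Let $\HH$ be the space of measurable maps $u\colon G\to X$, modulo null sets,
which satisfy $u(\gamma g)=\gamma u(g)$ for $\gamma\in\Gamma$ and are square
integrable on $\Omega$. Restriction to $\Omega$ identifies $\HH$ with the
Hadamard space $L^2(\Omega,X)$, and
\[ D(u,v)^2=\int_{\GG}d(u(g),v(g))^2\,dg . \]
Since $X^*/\Gamma$ can be triangulated and $X$ is contractible, there is a
continuous $\Gamma$--equivariant map from $X^*=G/K$ to $X$. Regard it as a right
$K$--invariant element $f_0$ of $\HH$. The formula $(hu)(g)=u(gh)$ defines an
isometric action of $G$ on $\HH$. (The map $hu$ is square integrable because
$hf_0$ is bounded on $\Omega$.) Define
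\[ \omega(ab)=D(f_0,af_0)+D(f_0,bf_0),\qquad a\in A,\ b\in B . \]
The function $\omega$ is continuous on $G$ and vanishes on $K$. Set
\[ C_A=\{u\in\HH : D(u,au)\le\omega(a)\text{ for all }a\in A\}, \]
and define $C_B$ in the same way. Both sets are closed and convex and contain
$f_0$. Since $A$ and $B$ commute, $C_A$ is $B$--invariant.

\begin{Lemma}\label{bounded}
The set $C_A\cap C_B$ is bounded.
\end{Lemma}

\begin{proof}
Let $S$ be a finite generating set of $\Gamma$ containing $1$, let $Q\subseteq G$
be a compact set containing $\Omega^{-1}S\Omega$, and put
$R=(\int_Q\omega^2)^{1/2}$. If $u\in C_A\cap C_B$, then $D(u,hu)\le\omega(h)$ for
all $h\in G$. Substituting $h=g'^{-1}sg$, we get
\[ \int_\Omega\sum_{s\in S}\int_\Omega d(u(g'),su(g))^2\,dg\,dg'
 \le\int_Q D(u,hu)^2\,dh\le R^2 . \]
So there is a point $p=u(g')$ such that $u$ lies within $R$ of each of the
constant maps $s^{-1}p$ in $L^2(\Omega,X)$. In particular $u$ lies within $R$ of
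$p$, and $d(p,sp)\le2R$ for all $s\in S$.

It remains to see that the points $p$ with this last property form a bounded
set. Choose a compact $W\subseteq X$ with $\Gamma W=X$, and write $p=\gamma q$
with $q\in W$. Each $\gamma^{-1}s\gamma$ moves $q$ by at most $2R$, which leaves
finitely many possibilities for the tuple $(\gamma^{-1}s\gamma)_{s\in S}$. As
$\Gamma$ has trivial center, the tuple determines $\gamma$.
\end{proof}

\begin{Lemma}\label{minimal}
Among the nonempty, closed, convex, $B$--invariant subsets of $C_A$ there is a
minimal one, and it meets $C_B$.
\end{Lemma}

\begin{proof}
Let $Z$ be any such subset. The projection onto $Z$ is $1$--Lipschitz and
commutes with $B$, so it sends $f_0$ into $C_B$. Thus $Z\cap C_B$ is nonempty,
and it is bounded by Lemma~\ref{bounded}. By (H3), every chain of such sets $Z$
has nonempty intersection, and Zorn's Lemma applies.
\end{proof}

Fix such a minimal set $Y$ and an element $f\in Y\cap C_B$.

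\subsection{The homogeneity of $f$}

Our goal in this subsection is to show that $f$ defines a homogeneous map
$X^*\to X$. Minimality and ergodicity combine as follows.

\begin{Lemma}\label{constant}
Let $u\mapsto\phi_u$ be a continuous map from $Y$ to $L^2(\GG)$. Suppose that
$\phi_{bu}(g)=\phi_u(gb)$ for $b\in B$, and that
$0\le\phi_m\le\frac12(\phi_u+\phi_v)$ whenever $m$ is the midpoint of $u$ and
$v$. Then all the $\phi_u$ are equal to one and the same constant function.
\end{Lemma}

\begin{proof}
The sublevel sets of $u\mapsto\|\phi_u\|$ are closed, convex and $B$--invariant.
By minimality, $\|\phi_u\|$ has a constant value $c$. Then
\[ c^2=\|\phi_m\|^2\le\tfrac14\|\phi_u+\phi_v\|^2
 =c^2-\tfrac14\|\phi_u-\phi_v\|^2 , \]
so $\phi_u=\phi_v$ for all $u,v\in Y$. Taking $v=bu$, we see that this function
is fixed by $B$. By ergodicity it is constant.
\end{proof}

\begin{Lemma}\label{evaluation}
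Every element of $Y$ has a continuous representative, and that of $f$ is right
$K$--invariant. There is a function $\ell$ on $A$ such that, for all $u,v\in Y$,
$a\in A$ and $g\in G$,
\begin{equation}\label{sides}
d(u(g),u(ga))=\ell(a)\qquad\text{and}\qquad d(u(g),v(g))=D(u,v).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $a\in A$ and put $\phi_u(g)=d(u(g),u(ga))$. Lemma~\ref{constant} applies,
because $\|\phi_u-\phi_v\|\le2D(u,v)$, the element $a$ commutes with $B$, and the
metric is convex. This gives the first identity for almost all $g$. Using it for
$u$, $v$ and their midpoint, we deduce from (H4) that
$d(u(g),v(g))=d(u(ga),v(ga))$ for almost all $g$. Since $A$ is ergodic, the
second identity also holds for almost all $g$. It remains to prove the first
sentence of the lemma, since the identities then hold everywhere.

Recall that $f\in C_A\cap C_B$. For each $h=ab$ and almost all $g$, the two
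identities give
\[ d(f(g),f(gh))\le d(f(g),f(ga))+d(f(ga),(bf)(ga))
 =D(f,af)+D(f,bf)\le\omega(h). \]
By Fubini's Theorem there is a conull set $E\subseteq G$ such that each $g\in E$
satisfies $d(f(g),f(g'))\le\omega(g^{-1}g')$ for almost all $g'$. For
$g_1,g_2\in E$ it follows that
\[ d(f(g_1),f(g_2))\le\omega(g_1^{-1}g')+\omega(g_2^{-1}g') \]
for almost all $g'$. Letting $g'\to g_2$, we obtain
$d(f(g_1),f(g_2))\le\omega(g_1^{-1}g_2)$. So $f|_E$ is uniformly continuous, and
it extends to a continuous map on $G$ obeying the same bound. The extension is
$\Gamma$--equivariant by continuity, and right $K$--invariant because $\omega$
vanishes on $K$.

The elements of $Y$ with a continuous representative therefore form a nonempty,
convex, $B$--invariant set. This set is closed, since on it $D$ is the uniform
distance, by the second identity. By minimality it is all of $Y$.
\end{proof}

Thus for each $g\in G$ the evaluation $e_g(u)=u(g)$ is an isometry from $Y$ onto
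a closed convex subset $Y_g$ of $X$. In particular, $Y$ is proper. Note that
$Y_{\gamma gb}=\gamma Y_g$ for $\gamma\in\Gamma$ and $b\in B$.

\begin{Lemma}\label{clifford}
The only Clifford translation of $Y$ is the identity.
\end{Lemma}

\begin{proof}
Write $Y=\R^s\times Y'$ as in (H6). The action of $B$ on $Y$ is continuous, since
$D(bu,b'u)=d(u(b),u(b'))$. A product of connected, noncompact, simple Lie groups
has no nontrivial continuous homomorphism to $O(s)$ or to $\R^s$, so $B$ acts
trivially on the factor $\R^s$. By minimality, $s=0$.
\end{proof}

\begin{Prop}\label{homogeneous}
The element $f$ defines a homogeneous, $\Gamma$--equivariant map $X^*\to X$. This
map is proper and injective.
\end{Prop}

\begin{proof}
Fix $a\in A$ and put $\phi_u(g)=d(u(ga),Y_g)$. This function is left
$\Gamma$--invariant and at most $\ell(a)$. It is measurable, being the infimum of
the continuous functions $d(u(ga),v(g))$, $v\in Y$. Lemma~\ref{constant} applies
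again, because $|\phi_u-\phi_v|\le D(u,v)$, $Y_{gb}=Y_g$, and the distance to
$Y_g$ is convex. Letting $u$ run over a countable dense subset of $Y$, we
conclude that for almost all $g$ the distance to $Y_g$ is constant on $Y_{ga}$.
The same reasoning for $a^{-1}$ shows that for almost all $g$ the distance to
$Y_{ga}$ is constant on $Y_g$.

Take $g$ with both properties, and put $\delta=d(Y_g,Y_{ga})$. By the Sandwich
Lemma the projection $P\colon Y_{ga}\to Y_g$ induces an isometry
$T=e_g^{-1}Pe_{ga}$ of $Y$, and
\[ d(u(ga),v(g))^2=\delta^2+D(Tu,v)^2\qquad\text{for all }u,v\in Y. \]
For $v=u$ this reads $D(Tu,u)^2=\ell(a)^2-\delta^2$. So $T$ is a Clifford
translation. By Lemma~\ref{clifford} it is the identity, and $\delta=\ell(a)$.
Now take $u=bf$ and $v=f$:
\[ d(f(gab),f(g))^2=\ell(a)^2+D(bf,f)^2 . \]
By continuity this holds for every $g$, and the right side does not involve $g$.
Hence the map $G/K\to X$ defined by $f$, which we also call $f$, is homogeneous.

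It is proper, as is any continuous equivariant map between proper spaces on
which $\Gamma$ acts properly discontinuously and cocompactly. Suppose that
$f(x)=f(y)$ with $x\ne y$, and let $\tau\in G$ be the transvection along the line
through these points with $\tau x=y$. Then $\rho(\tau^nx,\tau^{n+1}x)=0$ for all
$n$. So $f$ is constant on an unbounded set, contrary to properness.
\end{proof}

\subsection{Proof of the Rigidity Theorem}

The subgroup $\Gamma_0=\Gamma\cap G$ is normal and of finite index in $\Gamma$.
Let $f\colon X^*\to X$ be the map given by Proposition~\ref{homogeneous} for
$\Gamma_0$.

The induced map $X^*/\Gamma_0\to X/\Gamma_0$ is a map of closed aspherical
manifolds which is an isomorphism on fundamental groups, and hence on homology
mod $2$. So the two manifolds have the same dimension $n$, and the map is nonzero
on $H_n(\,\cdot\,;\mathbb{Z}/2)$. This group vanishes for the complement of a
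point, so $f$ is onto. By Theorem~A, $f$ is an isometry from $(X^*,d^{**})$ onto
$(X,d)$ for some renormalization $d^{**}$. This is the conclusion of
\cite[Theorem B]{DOZ}.

Finally, we check that $f$ is equivariant under all of $\Gamma$. For
$\gamma\in\Gamma$, the map $\psi=f^{-1}\gamma^{-1}f\gamma$ of $X^*$ takes geodesic
lines to geodesic lines. It commutes with $\Gamma_0$, so its displacement is
bounded. Suppose that $\psi(x)=\exp_xv$ with $v\ne0$. Any line $c$ through $x$
orthogonal to $v$ is at finite Hausdorff distance from $\psi(c)$, so the two
lines bound a convex flat strip \cite[II.2.13]{BH}. The strip is tangent at $x$
to $c$ and to $v$. Thus every plane containing $v$ has curvature zero, which is
impossible since the Ricci curvature is negative. So $\psi$ is the identity, and
Theorem~B is proved. \qed

\subsection{The geodesically complete case}

This subsection is not needed for Theorem~B. Apart from properness, the manifold
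hypothesis served only to show that $f$ is onto. It can be replaced by the weaker
hypothesis of \cite{Le} and \cite{CM1} that $X$ is \emph{geodesically complete},
meaning that each geodesic segment lies in a line.

\begin{TC}
The conclusion of Theorem~B holds whenever $X$ is proper and geodesically
complete.
\end{TC}

\begin{proof}
Let $f$ be as in Section 2.3. It suffices to show that $f$ is onto. Given
$x\ne y$ in $X^*$, extend the segment from $f(x)$ to $f(y)$ to a ray $c$. Its
Busemann function $\beta$ is $1$--Lipschitz, and
$\beta(f(x))-\beta(f(y))=\rho(x,y)$. If $d(q_n,c(n))$ is bounded, then
$d(p,q_n)-d(p',q_n)\to\beta(p)-\beta(p')$ for all $p,p'\in X$ \cite[II.8]{BH}.

By cocompactness there are points $w_n\in X^*$ with $d(f(w_n),c(n))$ bounded. The
stabilizer in $G$ of any point at infinity is transitive on $X^*$
\cite[2.17.1]{E2}. So we may choose $g_n\in G$ which sends $x$ to $y$ and fixes
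the endpoint of a ray from $x$ through $w_n$. The distance between asymptotic
rays does not increase, so $d^*(g_nw_n,w_n)\le d^*(x,y)$. By homogeneity,
$d(f(g_nw_n),c(n))$ is bounded as well. Since $d^*(y,g_ny)=d^*(x,y)$, we may
assume that $g_ny$ converges to a point $z$. Then $\rho(y,z)=\rho(x,y)$, and
\begin{align*}
\beta(f(y))-\beta(f(z))&=\lim\,[\rho(g_nx,g_nw_n)-\rho(g_ny,g_nw_n)]\\
&=\lim\,[\rho(x,w_n)-\rho(y,w_n)]=\rho(x,y).
\end{align*}
Hence $\rho(x,z)\ge2\rho(x,y)$, and $f(y)$ is the midpoint of $f(x)$ and $f(z)$.
By Lemma~\ref{symmetry}, $z=s_yx$. As $x$ and $y$ were arbitrary, $f$ preserves
midpoints, and its image is convex. The image is closed, since $f$ is proper. The
distance to it is a bounded convex function, so it is constant on every line. Any
two points of $X$ lie on a line, so this distance is identically zero.
\end{proof}

\begin{Remark}
Proposition~\ref{homogeneous} holds for every proper $X$, but homogeneity alone
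does not force the image to be convex. Monod and Py \cite{MP} construct proper
Hadamard spaces, not homothetic to real hyperbolic space, on which the isometry
group of hyperbolic space acts cocompactly and with no smaller nonempty invariant
closed convex set. The orbit of a $K$--fixed point gives a homogeneous map whose
image is not convex.
\end{Remark}

\begin{thebibliography}{GKM}

\bibitem[BGS]{BGS} \textbf{W Ballmann}, \textbf{M Gromov}, \textbf{V Schroeder},
\emph{Manifolds of Nonpositive Curvature}, Birkh\"auser (1985)

\bibitem[Be]{Be} \textbf{V\,N Berestovskii}, \emph{Homogeneous spaces with an
intrinsic metric}, Dokl. Akad. Nauk SSSR 301 (1988) 268--271

\bibitem[BH]{BH} \textbf{M Bridson}, \textbf{A Haefliger}, \emph{Metric Spaces of
Non-Positive Curvature}, Springer (1999)

\bibitem[CM1]{CM1} \textbf{P-E Caprace}, \textbf{N Monod}, \emph{Isometry groups
of non-positively curved spaces: structure theory}, J. Topol. 2 (2009) 661--700

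\bibitem[CM2]{CM2} \textbf{P-E Caprace}, \textbf{N Monod}, \emph{Isometry groups
of non-positively curved spaces: discrete subgroups}, J. Topol. 2 (2009) 701--746

\bibitem[DOZ]{DOZ} \textbf{M\,W Davis}, \textbf{B Okun}, \textbf{F Zheng},
\emph{Piecewise Euclidean structures and Eberlein's Rigidity Theorem in the
singular case}, Geom. Topol. 3 (1999) 303--330

\bibitem[E1]{E1} \textbf{P Eberlein}, \emph{Rigidity of lattices of nonpositive
curvature}, Ergodic Theory Dynam. Systems 3 (1983) 47--85

\bibitem[E2]{E2} \textbf{P Eberlein}, \emph{Geometry of Nonpositively Curved
Manifolds}, University of Chicago Press (1996)

\bibitem[GKM]{GKM} \textbf{T Gelander}, \textbf{A Karlsson}, \textbf{G\,A
Margulis}, \emph{Superrigidity, generalized harmonic maps and uniformly convex
spaces}, Geom. Funct. Anal. 17 (2008) 1524--1550; numbering as in
arXiv:math/0606256

\bibitem[H]{H} \textbf{S Helgason}, \emph{Differential Geometry, Lie Groups, and
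Symmetric Spaces}, Academic Press (1978)

\bibitem[Le]{Le} \textbf{B Leeb}, \emph{A characterization of irreducible
symmetric spaces and Euclidean buildings of higher rank by their asymptotic
geometry}, Bonner Math. Schriften 326 (2000); arXiv:0903.0584

\bibitem[Mo]{Mo} \textbf{N Monod}, \emph{Superrigidity for irreducible lattices
and geometric splitting}, J. Amer. Math. Soc. 19 (2006) 781--814

\bibitem[MP]{MP} \textbf{N Monod}, \textbf{P Py}, \emph{An exotic deformation of
the hyperbolic space}, Amer. J. Math. 136 (2014) 1249--1299

\bibitem[M]{M} \textbf{G\,D Mostow}, \emph{Strong Rigidity of Locally Symmetric
Spaces}, Annals of Math. Studies 78, Princeton University Press (1973)

\bibitem[P]{P} \textbf{P Planche}, \emph{Structures de Finsler invariantes sur
les espaces sym\'etriques}, C. R. Acad. Sci. Paris 321 (1995) 1455--1458

\bibitem[R]{R} \textbf{M\,S Raghunathan}, \emph{Discrete Subgroups of Lie
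Groups}, Springer (1972)

\end{thebibliography}
\end{document}
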